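\documentclass[11pt,letterpaper]{article}

\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pbra}[1]{\left( #1 \right)}
\newcommand{\sbra}[1]{\left[ #1 \right]}
\newcommand{\bin}{\{0,1\}}

\title{Decision list compression by a Kraft-type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision list scans a sequence of conjunctions and returns the value attached to the first one that the input satisfies. Lovett, Wu and Zhang proved that if every conjunction has at most $w$ literals, then all but $\pbra{2+\frac1w\log\frac1\eps}^{O(w)}$ of them can be deleted while changing the output on at most an $\eps$ fraction of the inputs, and that this bound is sharp. Their proof combines an encoding argument for random restrictions with noise stability and hypercontractivity.

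We give a short proof that needs none of these tools. It rests on one inequality, similar to Kraft's inequality for prefix codes, which we prove by induction on the number of variables. The only analytic input is Bernoulli's inequality. We also derive the matching lower bound from a single example.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A decision list, as defined by Rivest \cite{Rivest}, is a sequence of rules $(C_1,v_1),\ldots,(C_m,v_m)$. Each $C_i$ is a term (a conjunction of literals), each $v_i$ is an arbitrary value, and the last term is always true. An input $x\in\bin^n$ \emph{hits} the first rule whose term it satisfies, and the list outputs the value of that rule. DNFs and CNFs are the boolean lists in which all rules but the last share one value.

\paragraph{Size, width and approximation.}
The \emph{size} of the list is $m$, and it has \emph{width} $w$ if no term has more than $w$ literals. One list \emph{$\eps$-approximates} another if their outputs differ on at most an $\eps$ fraction of $\bin^n$. The size of a narrow list can grow without bound with $n$. Lovett, Wu and Zhang \cite{LWZ} showed that a small error removes this dependence, and determined the right size to be $\pbra{2+\frac1w\log\frac1\eps}^{\Theta(w)}$. We give a simpler proof of their theorem, in the following explicit form. Logarithms are in base $2$.

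\begin{theorem}[Main result]\label{thm:main}
Let $w\ge1$ be an integer, let $0<\eps\le1$, and put $k=2+\frac1w\log\frac1\eps$. Every width-$w$ decision list is $\eps$-approximated by a list formed from at most
$$
(8k)^w+1\le k^{5w}
$$
of its own rules. Conversely, if $\eps\le1/3$, then some boolean width-$w$ decision list is not $\eps$-approximated by any width-$w$ decision list of size less than $k^{w/48}$.
\end{theorem}

The two halves are proved in \Cref{sec:upper,sec:lower}. Neither uses any earlier result on decision lists.

\subsection{A Kraft-type inequality}

Let $p_L(i)$ be the probability that a uniform input hits rule $i$ of a list $L$. These numbers sum to $1$. To compress $L$, we need to know that they are not spread too thinly. The next bound says this, since a small power gives much more weight to tiny probabilities.

\begin{lemma}[Hit probabilities are concentrated]\label{lem:moment}
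If $L$ is a width-$w$ decision list and $0<\theta<1$, then
$$
\sum_i p_L(i)^\theta\le\pbra{\frac2\theta}^w.
$$
\end{lemma}

For an example, take the terms $x_1,x_2,\ldots,x_n$ in this order. Rule $i$ is hit with probability $2^{-i}$, so for large $n$ the sum is about $1/(2^\theta-1)=\Theta(1/\theta)$. Thus one literal per term can indeed cost a factor of order $1/\theta$.

We prove \Cref{lem:moment} in a form that charges each rule for its own number of literals $|C_i|$, namely $\sum_i(\theta/2)^{|C_i|}p_L(i)^\theta\le1$. Like Kraft's inequality $\sum_i2^{-\ell_i}\le1$ for the leaf depths of a binary tree \cite{Kraft}, this form is suited to induction.

\subsection{Applications}

The consequences of \Cref{thm:main} are due to \cite{LWZ}. We record two of them with our constants, for $w,\eps,k$ as above. The first settles the DNF sparsification conjecture of Gopalan, Meka and Reingold \cite{GMR}, and is the case of a list with values $1,\ldots,1,0$.

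\begin{corollary}[DNF sparsification]
Every width-$w$ DNF is $\eps$-approximated by the disjunction of at most $(8k)^w$ of its terms.
\end{corollary}

The second follows by counting the variables in the rules that are kept.

\begin{corollary}[Junta approximation]
Every width-$w$ decision list is $\eps$-approximated by a function of at most $w(8k)^w$ variables.
\end{corollary}

\subsection{Proof overview}

\paragraph{General framework.}
As in \cite{LWZ}, we keep the rules that are hit most often. Take $\theta=1/k$ in \Cref{lem:moment} and fix a threshold $\delta$. The lemma shows both that few rules have $p_L(i)\ge\delta$ and that the other rules have small total probability.

\paragraph{Removing one variable.}
There are three ways to remove $x_n$ from a list: set it to $0$, set it to $1$, or discard every rule that mentions it. We average the induction hypothesis for these three lists, with coefficients $\theta/2$, $\theta/2$ and $1-\theta$. A rule that mentions $x_n$ survives in one of the first two lists, where it is one literal shorter, and this pays for the coefficient $\theta/2$. Any other rule survives in all three. It is hit most often in the third, and this pays for the concavity of $t\mapsto t^\theta$.

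\paragraph{Related works.}
Gopalan, Meka and Reingold \cite{GMR} sparsified width-$w$ DNFs to $(w\log(1/\eps))^{O(w)}$ terms, and Lovett and Zhang \cite{LZ} to $(1/\eps)^{O(w)}$ terms. The closest work is \cite{LWZ}, whose proof passes through the probability $q(i)$ that rule $i$ can still be hit after a random $\beta$ fraction of the variables is fixed. An encoding argument gives $\sum_iq(i)\le(4/\beta)^w$. Estimating noise stability from above by hypercontractivity and from below by Cauchy--Schwarz gives $p_L(i)^{2\beta/(1+\beta)}\le q(i)$. So \Cref{lem:moment} is implicit there, up to the constant $2$. Rossman \cite{Rossman} later replaced the encoding by a sharper direct calculation that tracks the width of each rule. Combined with the second step of \cite{LWZ}, it gives our Kraft-type inequality with $\theta/(4-3\theta)$ in place of $\theta/2$. That route still needs hypercontractivity.

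Our contribution is the direct proof, which bypasses $q(i)$ and hence both steps. The coefficients $\theta/2,\theta/2,1-\theta$ are those of the mild random restrictions in \cite{LWZ}. The style of induction is classical: Talagrand \cite{Talagrand} proves concentration inequalities by comparing the sections of a set with its projection, and a similar one-coordinate induction compares the biased measures of a monotone event \cite[Chapter 2]{Grimmett}. Our lower bound uses the counting method of \cite{LWZ} and merges their two examples into one.

\paragraph{Paper organization.}
\Cref{sec:upper} contains the induction and the compression theorem. \Cref{sec:lower} shows that the size bound is optimal.

\section{Upper bounds}
\label{sec:upper}

A \emph{term} $C$ is a conjunction of literals on distinct variables, and $|C|$ is the number of its literals. The empty term is always true. All probabilities are over a uniform input.

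\begin{definition}[Decision list]
A decision list on $x_1,\ldots,x_n$ is a sequence $L=((C_i,v_i))_{i\in[m]}$ of terms and values in which $C_m$ is empty. An input $x$ \emph{hits} rule $i$ if $C_i(x)=1$ and $C_j(x)=0$ for all $j<i$, and then $L(x)=v_i$. A \emph{sub-list} is obtained by deleting some rules other than the last. The remaining rules keep their order and their indices.
\end{definition}

The first half of \Cref{thm:main} is the following statement, which also names the rules to keep.

\begin{theorem}\label{thm:compress}
Let $L$ be a width-$w$ decision list, let $0<\eps\le1$, and put $k=2+\frac1w\log\frac1\eps$. Let $L'$ be the sub-list consisting of the last rule and all rules that are hit with probability at least $\eps^2/16^w$. Then $L'$ has size at most $(8k)^w+1$, and $\Pr\sbra{L(x)\ne L'(x)}\le\eps$.
\end{theorem}

\subsection{Hit probabilities}

We write $p_L(i)=\Pr\sbra{x\text{ hits rule }i\text{ of }L}$, with $p_L(i)=0$ if rule $i$ has been deleted from $L$. We need one observation about lists and one about numbers.

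\begin{claim}\label{clm:delete}
If $x$ hits rule $i$ of $L$, then it hits rule $i$ of every sub-list that contains this rule.
\end{claim}
\begin{proof}
The input still satisfies $C_i$, and it still falsifies every earlier term that remains.
\end{proof}

\begin{claim}\label{clm:numbers}
If $0\le a,b\le c$ and $0<\theta<1$, then
$$
\pbra{\frac{a+b}2}^\theta\le\frac\theta2\,a^\theta+\frac\theta2\,b^\theta+(1-\theta)\,c^\theta.
$$
\end{claim}
\begin{proof}
The case $c=0$ is trivial, so by scaling assume $c=1$. Bernoulli's inequality $t^\theta\le\theta t+1-\theta$ bounds the left side by $\frac\theta2a+\frac\theta2b+1-\theta$. Now use $a\le a^\theta$ and $b\le b^\theta$.
\end{proof}

\subsection{Induction on the variables}

Fix $0<\theta<1$. Define the \emph{weight} of rule $i$ in a list $L$ by
$$
W_L(i)=(\theta/2)^{|C_i|}\,p_L(i)^\theta,
$$
where $C_i$ is its term in $L$. A deleted rule has weight $0$.

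\begin{lemma}[Kraft-type inequality]\label{lem:kraft}
Every decision list $L$ satisfies $\sum_iW_L(i)\le1$.
\end{lemma}

\begin{proof}
We use induction on the number of variables $n$. If $n=0$, all terms are empty, so the first rule has weight $1$ and the others have weight $0$.

For $n\ge1$, define three decision lists on $x_1,\ldots,x_{n-1}$.
\begin{itemize}
\item $L_0$ and $L_1$ are obtained by substituting $x_n=0$ and $x_n=1$. That is, we delete the rules whose literal on $x_n$ becomes false, and erase the literal on $x_n$ where it becomes true.
\item $L_*$ is obtained by deleting every rule that mentions $x_n$.
\end{itemize}
Conditioning on $x_n$ gives $p_L(i)=\frac12\pbra{p_{L_0}(i)+p_{L_1}(i)}$. We show that every rule $i$ satisfies
\begin{equation}\label{eq:step}
W_L(i)\le\frac\theta2\,W_{L_0}(i)+\frac\theta2\,W_{L_1}(i)+(1-\theta)\,W_{L_*}(i).
\end{equation}
The three coefficients add up to $1$, so summing \eqref{eq:step} over $i$ completes the induction.
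\begin{itemize}
\item Suppose that $C_i$ has a literal on $x_n$, which is true when $x_n=b$. Then rule $i$ is deleted from $L_{1-b}$, so $p_L(i)\le p_{L_b}(i)$. Its term in $L_b$ has $|C_i|-1$ literals. Hence $W_L(i)\le\frac\theta2W_{L_b}(i)$, which implies \eqref{eq:step}.
\item Suppose that $C_i$ does not mention $x_n$. Then rule $i$ has the same term in all four lists. As $L_*$ is a sub-list of both $L_0$ and $L_1$, \Cref{clm:delete} gives $p_{L_0}(i),p_{L_1}(i)\le p_{L_*}(i)$. Apply \Cref{clm:numbers} to these three numbers and multiply by $(\theta/2)^{|C_i|}$ to get \eqref{eq:step}.\qedhere
\end{itemize}
\end{proof}

If $L$ has width $w$, then $(\theta/2)^{|C_i|}\ge(\theta/2)^w$ for all $i$, and \Cref{lem:moment} follows.

\subsection{Putting everything together}

\begin{proof}[Proof of \Cref{thm:compress}]
Write $\delta=\eps^2/16^w=4^{-kw}$ for the threshold. \Cref{lem:moment} with $\theta=1/k$ gives
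$$
\sum_i\pbra{\frac{p_L(i)}\delta}^{1/k}\le4^w(2k)^w=(8k)^w.
$$
A rule with $p_L(i)\ge\delta$ contributes at least $1$ to this sum, so there are at most $(8k)^w$ such rules. A rule with $p_L(i)<\delta$ contributes at least $p_L(i)/\delta$. By \Cref{clm:delete}, $L$ and $L'$ can differ only on inputs that hit a deleted rule of $L$. Therefore
$$
\Pr\sbra{L(x)\ne L'(x)}\le\sum_{i:\,p_L(i)<\delta}p_L(i)\le\delta\,(8k)^w=\pbra{\frac{8k}{4^k}}^w\le\pbra{\frac4{2^k}}^w=\eps,
$$
where the last inequality uses $2k\le2^k$ for real $k\ge2$.
\end{proof}

Since $k\ge2$, we have $(8k)^w+1\le k^{4w}+1\le k^{5w}$, as stated in \Cref{thm:main}.

\section{Lower bounds}
\label{sec:lower}

We now prove the second half of \Cref{thm:main}. The idea is that a width-$w$ list can take arbitrary values on a Hamming ball of radius $w$. Fix $w\ge1$ and $0<\eps\le1/3$, and let
$$
n=w+\left\lfloor\log\frac1{3\eps}\right\rfloor,\qquad
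B=\{a\in\bin^n\mid a\text{ has at most }w\text{ ones}\},\qquad N=|B|.
$$
Since $n\ge w$, we have $N\ge2^w$ and $N\ge\binom nw\ge(n/w)^w$. All lists in this section are boolean, have width $w$, and are on these $n$ variables. Let $s$ be the least integer such that every such list has an $\eps$-approximation of size at most $s$.

\begin{claim}\label{clm:count}
$s\ge N/(40\log N)$.
\end{claim}
\begin{proof}
Given $g:B\to\bin$, let $L_g$ consist of the rules $\bigl(\bigwedge_{j:a_j=1}x_j,\ g(a)\bigr)$ for $a\in B$, in order of decreasing width. Each $a\in B$ hits its own rule, so $L_g$ agrees with $g$ on $B$. An $\eps$-approximation of $L_g$ therefore disagrees with $g$ on at most $\eps2^n\le2^w/3\le N/3$ points of $B$. A fixed list is this close to at most
$$
\sum_{j\le N/3}\binom Nj\le2^{N/3}\sum_{j=0}^N\binom Nj2^{-j}=2^{N/3}(3/2)^N\le2^{0.92N}
$$
functions $g$. A rule is determined by its variables, their signs and its value, so there are at most $N\cdot2^w\cdot2\le N^3$ rules. A short list can be padded by repeating its last rule, so lists of size at most $s$ compute at most $N^{3s}$ functions. They must account for all $2^N$ choices of $g$. Hence $N^{3s}\cdot2^{0.92N}\ge2^N$, and the claim follows.
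\end{proof}

It remains to express this bound in terms of $k=2+\frac1w\log\frac1\eps$.

\begin{corollary}
$s\ge k^{w/48}$.
\end{corollary}
\begin{proof}
The choice of $n$ gives $\log\frac1\eps\le n-w+3\le n+2w$. Using $N^{1/w}\ge\max\{2,n/w\}$, we get
$$
k\le\frac nw+4\le3N^{1/w}\le N^{3/w}.
$$
Next, $s\ge2$, because no constant $\eps$-approximates the function $x_1$. By \Cref{clm:count} and $\log N\le2\sqrt N$, we have $\sqrt N\le80s\le s^8$. Thus $k^w\le N^3\le s^{48}$.
\end{proof}

This completes the proof of \Cref{thm:main}.

\begin{thebibliography}{9}

\bibitem{GMR}
P.~Gopalan, R.~Meka, and O.~Reingold.
\newblock DNF sparsification and a faster deterministic counting algorithm.
\newblock {\em Computational Complexity}, 22(2):275--310, 2013.

\bibitem{Grimmett}
G.~Grimmett.
\newblock {\em Percolation}.
\newblock Springer, second edition, 1999.

\bibitem{Kraft}
L.~G. Kraft.
\newblock A device for quantizing, grouping, and coding amplitude modulated pulses.
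\newblock Master's thesis, MIT, 1949.

\bibitem{LWZ}
S.~Lovett, K.~Wu, and J.~Zhang.
\newblock Decision list compression by mild random restrictions.
\newblock In {\em STOC}, 2020. arXiv:1909.10658.

\bibitem{LZ}
S.~Lovett and J.~Zhang.
\newblock DNF sparsification beyond sunflowers.
\newblock In {\em STOC}, 2019. ECCC TR18-190.

\bibitem{Rivest}
R.~L. Rivest.
\newblock Learning decision lists.
\newblock {\em Machine Learning}, 2(3):229--246, 1987.

\bibitem{Rossman}
B.~Rossman.
\newblock Shrinkage of decision lists and DNF formulas.
\newblock In {\em ITCS}, volume 185 of LIPIcs, pages 70:1--70:14, 2021. arXiv:2012.05132.

\bibitem{Talagrand}
M.~Talagrand.
\newblock Concentration of measure and isoperimetric inequalities in product spaces.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

\end{thebibliography}

\end{document}
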